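\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[The X-ray transform for connections]{An elementary proof of injectivity for the X-ray transform with a connection in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillarmou, Paternain, Salo and Uhlmann proved that the ray transform attenuated by a unitary connection and a skew-Hermitian Higgs field is solenoidally injective on compact negatively curved manifolds with strictly convex boundary. We give a short proof of their theorem in its full generality: any dimension, any tensor order, any Hermitian bundle, and trapped geodesics allowed. Comparison geometry in the universal cover produces a Lipschitz solution of the transport equation. A single energy inequality is then applied twice. In the given metric it shows that the solution has finite degree, and in a conformal metric it removes the top degree. No microlocal analysis, iteration over Fourier modes or prolongation of overdetermined systems is needed.
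\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec_intro}

Many inverse problems on Riemannian manifolds reduce to asking whether a tensor field is determined by its integrals along geodesics; see the monograph \cite{PSU23}. When the unknown is a connection or a Higgs field, these integrals carry a matrix attenuation. The energy method for such questions goes back to \cite{Mu, PeSh}, and it was adapted to connections in \cite{Sh00, PSU12}.

Guillarmou, Paternain, Salo and Uhlmann \cite{GPSU} solved the unitary problem on all compact negatively curved manifolds with strictly convex boundary. Their proof has three parts. A smooth solution of the transport equation is obtained from the microlocal theory of open hyperbolic systems \cite{DG, Gu}. This solution is shown to have finite degree by iterating a Pestov inequality over its Fourier modes, with a separate argument in dimension three. Finally, its top mode is a twisted conformal Killing tensor (CKT) vanishing on the boundary, and it is eliminated by combining the finite type property \cite{Ca} with the computation of boundary jets in \cite{DS}.

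Each part has been revisited since. For the first, Chen, Erchenko and Gogolev \cite{CEG} relate the boundary problem to the classical Liv\v{s}ic theorem by constructing an isometric embedding into a closed Anosov manifold. For the second, Paternain and Salo \cite{PS} use a Carleman estimate in the Fourier variable, which also handles non-unitary attenuations once a smooth solution is available. For the third there are shorter arguments in the untwisted case: that of \cite{HMS} still rests on finite type, and that of \cite{IP} has no bundle curvature to contend with.

The aim of this paper is to prove the theorem of \cite{GPSU} without any of these results. We use only the Ricci identity, spherical harmonics, the conformal change formulas, basic comparison geometry and the existence of Morse functions.

\subsection{Main results}

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $d \geq 2$ with nonempty boundary, and let $SM$ be its unit sphere bundle. Let $\E$ be a Hermitian vector bundle over $M$, let $\nabla$ be a unitary connection on $\E$, and let $\Phi$ be a smooth skew-Hermitian endomorphism of $\E$ (a Higgs field). We keep these letters for the pullbacks to $SM$. If $X$ is the geodesic vector field, we set
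\[
\X = \nabla_X, \qquad P = \X + \Phi.
\]
A section $f \in L^2(SM;\E)$ expands as $f = \sum_{l \geq 0} f_l$, where $f_l(x,\cdot)$ is an $\E_x$-valued spherical harmonic of degree $l$. It has \emph{degree at most $m$} if $f_l = 0$ for $l > m$. Degree at most $-1$ means $f = 0$.

\vspace{12pt}

\noindent {\bf Attenuated ray transform.}
Call a unit speed geodesic $\gamma: [0,\ell] \to M$ a \emph{chord} if both of its endpoints lie on $\partial M$. Given $f \in C^{\infty}(SM;\E)$, consider along $\gamma$ the equation
\begin{equation} \label{ode}
(\nabla_t + \Phi) U = -f(\gamma,\dot\gamma).
\end{equation}
The transform $I_{\nabla,\Phi} f$ assigns to each chord the value $U(0)$ of the solution with $U(\ell) = 0$. This is the transform of \cite{GPSU}, written along individual geodesics. Trapped geodesics carry no data. The following is \cite[Theorem 1.1]{GPSU}.

\begin{Theorem} \label{thm_main}
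Assume that $(M,g)$ has negative sectional curvature and strictly convex boundary. Let $f \in C^{\infty}(SM;\E)$ have degree at most $m$, where $m \geq 0$, and suppose that $I_{\nabla,\Phi} f = 0$. Then there is $u \in C^{\infty}(SM;\E)$ of degree at most $m-1$ such that
\[
(\X + \Phi) u = -f, \qquad u|_{\partial(SM)} = 0.
\]
\end{Theorem}

\noindent {\bf Parallel transport.}
For a chord $\gamma$, let $T^{\nabla,\Phi}_{\gamma}: \E_{\gamma(0)} \to \E_{\gamma(\ell)}$ be the map $U(0) \mapsto U(\ell)$ on solutions of $(\nabla_t + \Phi)U = 0$. The nonlinear result \cite[Theorem 1.2]{GPSU} is a consequence of Theorem \ref{thm_main}.

\begin{Theorem} \label{thm_gauge}
Let $(M,g)$ be as in Theorem \ref{thm_main}, and let $(\nabla,\Phi)$ and $(\nabla',\Phi')$ each consist of a unitary connection and a skew-Hermitian Higgs field on $\E$. If $T^{\nabla,\Phi}_{\gamma} = T^{\nabla',\Phi'}_{\gamma}$ for every chord $\gamma$, then there is a unitary $Q \in C^{\infty}(M;\End(\E))$ with $Q|_{\partial M} = \id$, $\nabla' = Q^{-1} \nabla Q$ and $\Phi' = Q^{-1} \Phi Q$.
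\end{Theorem}

\subsection{Method and relation to earlier work}

The proof rests on three observations.

\vspace{12pt}

\noindent {\bf One inequality for the tail.}
If $Pu$ has finite degree and $w$ is the part of $u$ in degrees $\geq k$, with $k$ large, then $Pw$ has only two Fourier modes. In the Pestov identity for $P$, these modes contribute a term with a good sign and an error of size $k\norm{w}^2$, whereas negative curvature contributes $k^2 \norm{w}^2$. The principle that curvature dominates at high frequency is due to Paternain \cite{Pa}. The Pestov identity is applied to a tail in \cite[Lemma 4.2]{GPSU} when $\Phi = 0$, and a Pestov identity with a Higgs field on surfaces appears in \cite{PSU12}. Our point is that $\Phi$ can be absorbed by completing one square, in every dimension and for $H^1$ solutions. For earlier uses of Pestov identities at low regularity see \cite{LRS, IK}.

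\vspace{12pt}

\noindent {\bf The same inequality removes twisted CKTs.}
The twisted CKT equation is conformally invariant. On a manifold with boundary, a conformal change can make the sectional curvature dominate the curvature of any given connection, and then the tail inequality applies in every positive degree. Conformal invariance is used together with the Pestov identity in \cite[Theorem 1.6]{GPSU}, for closed manifolds and large degree, and on surfaces our argument is akin to the Carleman estimate of \cite[Section 8]{GPSU}. The existence of negatively curved metrics on manifolds with boundary goes back to Gromov \cite{Gr}. Yuan \cite{Y24, Y25} constructs conformal ones from functions without critical points, in dimension three and in the locally conformally flat case. Lemma \ref{lemma_conformal} is a construction of the same kind. We have not seen it applied to CKTs.

\vspace{12pt}

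\noindent {\bf Lipschitz regularity is enough.}
Given two nearby unit vectors, we compare the solution at both with the solution along the chord that joins the past endpoint of one to the future endpoint of the other. This is a version, for boundary points, of the local product structure familiar from Liv\v{s}ic theory \cite{Li}. It gives a Lipschitz bound, and requires no information on the size or structure of the trapped set. Once the solution is known to be a polynomial in $v$, smoothness follows by interpolation from directions that leave $M$ transversally.

\vspace{12pt}

The microlocal theory in \cite{GPSU} yields more than we need, for example the wave front set of the solution when $I_{\nabla,\Phi} f \neq 0$. We do not recover such statements, nor the non-unitary results of \cite{PS}.

\vspace{12pt}

\noindent {\bf Structure of the paper.}
Section \ref{sec_pestov} derives the Pestov identity. Section \ref{sec_finite} proves the tail inequality and the finite degree property, and Section \ref{sec_ckt} treats twisted CKTs. Section \ref{sec_regularity} constructs the solution and completes the proof of Theorem \ref{thm_main}. Theorem \ref{thm_gauge} is deduced in Section \ref{sec_gauge}.

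\section{Pestov identity with a connection and Higgs field} \label{sec_pestov}

In this section no assumption is made on the curvature or on the shape of the boundary. Norms and inner products without subscripts are those of $L^2(SM)$.

\vspace{12pt}

\noindent 2.1. {\bf Derivatives on the sphere bundle.}
For a section $w$ of $\E$ over $SM$, let $Dw$ and $Vw$ be the following sections of the pullback of $TM \otimes \E$. If $(e_j)$ is an orthonormal basis of $T_xM$, the component $D_j w$ is the covariant derivative of $w$ along the horizontal lift of $e_j$. The section $Vw$ is the gradient of $w(x,\cdot)$ on the sphere $S_xM$, so it is orthogonal to $v$. Both operators extend to tensor valued sections through the Levi-Civita connection, and $\X = \sum_j v_j D_j$.

Let $R$ be the Riemann tensor and $F$ the curvature of $\nabla$. We use the usual rules of calculus on $SM$ (see \cite[Chapter 3]{Sh94} and \cite{Sh00}):
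\begin{gather}
D_i v_j = 0, \qquad V_i v_j = \delta_{ij} - v_i v_j, \qquad D_i V_j = V_j D_i, \label{rule1} \\
(D_i D_j - D_j D_i) w = F(e_i,e_j) w - \sum_k \langle R(e_i,e_j)v, e_k \rangle V_k w, \label{rule2} \\
D_j^* = -D_j, \qquad V_j^* = -V_j + (d-1) v_j. \label{rule3}
\end{gather}
When $w$ is a polynomial in $v$, the operator $D$ simply differentiates its tensor coefficients, and \eqref{rule2} is the Ricci identity. The formal adjoints \eqref{rule3} express the divergence theorem on $M$ and on the sphere.

We write $R_v$ for the symmetric operator $a \mapsto R(a,v)v$, and define the zeroth order operator $G$ by
\[
(Gw)_j = \big( F(v,e_j) - \nabla_{e_j} \Phi \big) w.
\]

\begin{Lemma} \label{lemma_pestov}
Let $w$ be smooth with compact support in the interior of $SM$, and let $y = Pw$. Then
\begin{equation} \label{pestov}
\norm{Dw}^2 - \norm{\X w}^2 - (R_v Vw, Vw) - \re (Gw, Vw) = \re (Ly, Dw),
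\end{equation}
where $Ly = 2Vy - (d-1)\, v \otimes y$.
\end{Lemma}

\begin{proof}
By \eqref{rule1} and \eqref{rule2},
\[
PVw = Vy - Dw + v \otimes \X w, \qquad PDw = Dy + R_v Vw + Gw.
\]
Since $P$ is formally skew-adjoint, $(PVw, Dw) + (Vw, PDw) = 0$. Hence the left hand side of \eqref{pestov} equals $\re[(Vy, Dw) + (Vw, Dy)]$. By \eqref{rule1} and \eqref{rule3},
\[
(Vw, Dy) = -\sum_j (V_j D_j w, y) = (Dw, Vy - (d-1)\, v \otimes y). \qedhere
\]
\end{proof}

\noindent 2.2. {\bf Spherical harmonics.}
The projection $w \mapsto w_l$ commutes with $\Phi$. It also commutes with $D$, because parallel transport is an isometry between the spheres. Multiplication by $v_j$ sends degree $l$ into degrees $l \pm 1$, and therefore so does $\X$.

Regard $w_l$ as a homogeneous harmonic polynomial on $T_xM$, and let $\partial w_l$ be its Euclidean gradient, whose components are harmonic of degree $l-1$. Euler's formula gives $Vw_l = \partial w_l - l\, v \otimes w_l$, and thus
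\begin{equation} \label{euler}
Ly_l = 2\, \partial y_l - (2l+d-1)\, v \otimes y_l.
\end{equation}
The spherical Laplacian has eigenvalue $l(l+d-2) \geq l^2$ in degree $l$. Consequently $\norm{Ly_l} \leq C(l+1)\norm{y_l}$, and
\begin{equation} \label{poincare}
\norm{Vw}_{L^2(S_xM)} \geq k \norm{w}_{L^2(S_xM)} \qquad \text{if $w_l = 0$ for all $l < k$.}
\end{equation}

Let $H^1_0$ be the closure in $H^1(SM;\E)$ of the smooth sections with compact support in the interior. It contains every Lipschitz section vanishing on $\partial(SM)$, and the projections $w \mapsto w_l$ are bounded on it. On sections of degree at most $n$, both sides of \eqref{pestov} are continuous in the $H^1$ norm, since $y$ then has degree at most $n+1$. So \eqref{pestov} holds for every $w \in H^1_0$ of finite degree.

\section{Finite degree} \label{sec_finite}

The next inequality is the only energy estimate in the paper. It too holds without curvature or convexity assumptions.

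\begin{Proposition} \label{prop_tail}
Let $k \geq 1$ and $w \in H^1_0$. Suppose that $w_l = 0$ for $l < k$ and that $(Pw)_l = 0$ for $l > k$. Then
\begin{equation} \label{tail}
-(R_v Vw, Vw) \leq \re (Gw, Vw) + \frac{2k+d-1}{4} \norm{\Phi w}^2.
\end{equation}
\end{Proposition}

\begin{proof}
For $n \geq k+2$ we apply \eqref{pestov} to $w^n = w_k + \dots + w_n$ and $y = Pw^n$, and discard the term $\norm{Dw^n}^2 - \norm{\X w^n}^2 \geq 0$. Since $y_l = (Pw)_l$ for $l \leq n-1$, only the modes $l = k-1, k, n, n+1$ of $y$ can be nonzero.

Let $l \in \{k-1,k\}$. Then $\partial y_l$ has degree less than $k$ and is orthogonal to $Dw^n$. Using \eqref{euler} and $(\X w^n)_l = y_l - \Phi w_l$, we get
\[
\re (Ly_l, Dw^n) = -(2l+d-1) \re (y_l, y_l - \Phi w_l) \leq \frac{2l+d-1}{4} \norm{\Phi w_l}^2.
\]
The right hand side is zero for $l = k-1$.

Let $l \in \{n,n+1\}$, and put $a_n = \sum_{j=n-1}^{n} (\norm{w_j}^2 + \norm{Dw_j}^2)$. Then $\norm{y_l}^2 \leq Ca_n$, and $Ly_l$ is orthogonal to $Dw_j$ for $j \leq n-2$. Hence $\abs{(Ly_l, Dw^n)} \leq Cna_n$ with $C$ independent of $n$. Altogether,
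\[
-(R_v Vw^n, Vw^n) \leq \re (Gw^n, Vw^n) + \frac{2k+d-1}{4} \norm{\Phi w}^2 + Cna_n.
\]
Because $w \in H^1$, we have $\sum a_n < \infty$, so $na_n \to 0$ along a subsequence. Also $w^n \to w$ and $Vw^n \to Vw$ in $L^2$. Passing to the limit gives \eqref{tail}.
\end{proof}

\begin{Theorem} \label{thm_finite}
Assume that the sectional curvature of $(M,g)$ is negative. If $u \in H^1_0$ and $Pu$ has finite degree, then $u$ has finite degree.
\end{Theorem}

\begin{proof}
Let the curvature be at most $-\kappa < 0$, and let $Pu$ have degree at most $m$. For $k \geq \max\{m,1\}$, the section $w = u - \sum_{l<k} u_l$ satisfies the hypotheses of Proposition \ref{prop_tail}. By \eqref{tail} and \eqref{poincare},
\[
\kappa \norm{Vw}^2 \leq C \norm{w} \norm{Vw} + Ck \norm{w}^2 \leq \frac{2C}{k} \norm{Vw}^2,
\]
where $C$ is independent of $k$. For large $k$ this forces $Vw = 0$, and so $w = 0$.
\end{proof}

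The boundary has played no role so far. On a closed manifold the same proof gives the finite degree statement of \cite[Theorem 1.3]{GPSU}.

\section{Twisted CKTs vanishing on the boundary} \label{sec_ckt}

A \emph{twisted CKT} of degree $N$ is a smooth section $w = w_N$ such that $(\X w)_{N+1} = 0$. In this section $(M,g)$ is any compact connected manifold with nonempty boundary and $d \geq 2$.

\begin{Theorem} \label{thm_ckt}
Every twisted CKT that vanishes on $\partial(SM)$ is identically zero.
\end{Theorem}

We will apply Proposition \ref{prop_tail} in a metric provided by the following lemma.

\begin{Lemma} \label{lemma_conformal}
For every $\Lambda > 0$ there is $\varphi \in C^{\infty}(M)$ such that the sectional curvatures of $\hat g = e^{2\varphi} g$ satisfy $\hat K \leq -\Lambda e^{-2\varphi}$.
\end{Lemma}

\begin{proof}
Take a Morse function on the double of $M$, and move its finitely many critical points out of $M$ by a diffeomorphism. After restricting to $M$, rescaling and adding a constant, we obtain $\psi \in C^{\infty}(M)$ with $\psi \geq 0$ and $\abs{\nabla \psi} \geq 1$. Set $\varphi = e^{\lambda \psi} \geq 1$, where $\lambda > 0$.

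Fix a $2$-plane $\sigma$, and let $\top$ and $\perp$ denote the components along and orthogonal to $\sigma$. The conformal change formula \cite[Theorem 1.159]{Be} reads
\[
e^{2\varphi} \hat K(\sigma) = K(\sigma) - \mathrm{tr}_{\sigma} \Hess \varphi - \abs{(\nabla \varphi)^{\perp}}^2,
\]
with the right hand side computed in the metric $g$. For our $\varphi$ this equals
\[
K(\sigma) - \lambda \varphi \, \mathrm{tr}_{\sigma} \Hess \psi - \lambda^2 \varphi \abs{(\nabla \psi)^{\top}}^2 - \lambda^2 \varphi^2 \abs{(\nabla \psi)^{\perp}}^2.
\]
Since $\varphi^2 \geq \varphi$, it is at most $C - \lambda \varphi (\lambda - C)$, where $C$ depends only on $g$ and $\psi$. This is at most $-\Lambda$ when $\lambda$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ckt}]
If $N = 0$, then $w$ is a parallel section over $M$ that vanishes on $\partial M$, so $w = 0$.

Let $N \geq 1$. Write $w(x,v) = h(v,\dots,v)$, where $h$ is a trace-free symmetric covariant $N$-tensor with values in $\E$. Then $\X w = (\nabla_v h)(v,\dots,v)$. The condition $(\X w)_{N+1} = 0$ says that this homogeneous polynomial of degree $N+1$ is divisible by $\abs{v}^2$.

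Let $\hat g = e^{2\varphi} g$ and $\hat h = e^{2N\varphi} h$, and keep the connection on $\E$ unchanged. The difference of the two Levi-Civita connections, evaluated on $(v,v)$, is $2\, d\varphi(v) v - \abs{v}^2 \nabla \varphi$. Therefore
\[
(\hat\nabla_v \hat h)(v,\dots,v) = e^{2N\varphi} \big[ (\nabla_v h)(v,\dots,v) + N \abs{v}^2 h(\nabla \varphi, v, \dots, v) \big],
\]
which is again divisible by $\abs{v}^2$. As $\hat h$ is trace-free for $\hat g$, it defines a twisted CKT $\hat w$ of degree $N$ for $\hat g$, vanishing on the boundary. Thus Proposition \ref{prop_tail} applies to $\hat w$ in the metric $\hat g$, with $k = N$ and zero Higgs field.

The $2$-form $F$ does not depend on the metric. Evaluating it on $\hat g$-unit vectors gives $\abs{\hat G \hat w} \leq C_0 e^{-2\varphi} \abs{\hat w}$, where $C_0$ is independent of $\varphi$. Choose $\varphi$ by Lemma \ref{lemma_conformal} with $\Lambda > C_0$. Then \eqref{tail} gives
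\[
\Lambda \int e^{-2\varphi} \abs{V \hat w}^2 \leq C_0 \int e^{-2\varphi} \abs{\hat w} \abs{V \hat w} \leq C_0 \int e^{-2\varphi} \abs{V \hat w}^2.
\]
Here all quantities refer to the unit sphere bundle of $\hat g$, and the last step uses Cauchy--Schwarz and \eqref{poincare} on each fibre. Hence $V \hat w = 0$, and so $h = 0$.
\end{proof}

\section{Regularity for the transport equation} \label{sec_regularity}

We now work under the hypotheses of Theorem \ref{thm_main}. After multiplying $g$ by a constant and rescaling $f$ and $\Phi$ accordingly, we may assume that the sectional curvatures lie in $[-b^2,-1]$ for some $b \geq 1$. The constants $C$ below depend only on $M$, $g$, $\nabla$, $\Phi$ and $f$.

\vspace{12pt}

\noindent 5.1. {\bf The universal cover.}
Since the boundary is strictly convex, $M$ is locally $\mathrm{CAT}(-1)$. The Cartan--Hadamard theorem \cite[Theorem II.4.1]{BH} states that the universal cover of a complete connected locally $\mathrm{CAT}(-1)$ length space is $\mathrm{CAT}(-1)$. So any two points $x,y$ of the universal cover $\tM$ are joined by a unique geodesic $[x,y]$, which is minimizing and depends continuously on $x$ and $y$. By strict convexity it can meet $\partial \tM$ only at its endpoints, and it does so transversally.

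For $p \in \partial \tM$, the function $r_p = \dist(p,\cdot)$ is smooth in the interior of $\tM$, and the Hessian comparison theorem gives
\begin{equation} \label{hess}
\coth r_p \leq \Hess r_p \leq b \coth r_p \qquad \text{on } (\nabla r_p)^{\perp}.
\end{equation}
Every point of $\tM$ lies within distance $\rho = \max_M \dist(\cdot,\partial M)$ of $\partial \tM$. We lift all data to $\tM$ without changing notation.

\begin{Lemma} \label{lemma_triangle}
If $p,q \in \partial \tM$ and $x$ is an interior point, then
\[
\tanh \dist(x,[p,q]) \leq 2 \tanh(r_q(x)) \, \abs{\nabla r_p(x) + \nabla r_q(x)}.
\]
\end{Lemma}

\begin{proof}
Let $\pi - \theta$ be the angle at $x$ between $[x,p]$ and $[x,q]$. Then $\abs{\nabla r_p + \nabla r_q} = 2 \sin(\theta/2) \geq \theta/2$, so it suffices to bound the left hand side by $\theta \tanh r_q(x)$. This is clear if $\theta \geq 1$.

If $\theta < 1$, the comparison triangle $\bar p \bar x \bar q$ in the hyperbolic plane has angle at least $\pi - \theta > \pi/2$ at $\bar x$. The altitude from $\bar x$ therefore ends on $[\bar p, \bar q]$, and its length $\eta$ is at least $\dist(x,[p,q])$. If $\eta > 0$, the altitude divides the angle at $\bar x$ into two acute angles, so the one adjacent to $[\bar x, \bar q]$ satisfies $\alpha \geq \pi/2 - \theta$. Hyperbolic trigonometry gives $\tanh \eta = \cos \alpha \, \tanh r_q(x) \leq \theta \tanh r_q(x)$.
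\end{proof}

\noindent 5.2. {\bf A Lipschitz solution.}
For $p \in \partial \tM$ we define two sections $W_p^{\pm}$ of $\E$ over $\tM$. Let $W_p^-(x)$ be the value at $x$ of the solution of \eqref{ode} that vanishes at $p$, along the geodesic running from $p$ to $x$. Define $W_p^+(x)$ in the same way with the geodesic running from $x$ to $p$. These sections are continuous on $\tM$ and smooth in its interior. The hypothesis $I_{\nabla,\Phi} f = 0$ says that
\begin{equation} \label{hyp}
W_p^{\pm}|_{\partial \tM} = 0, \qquad W_p^- = W_q^+ \ \text{ on } [p,q] \qquad (p,q \in \partial \tM).
\end{equation}
Since $\nabla$ is unitary and $\Phi$ is skew-Hermitian, any section $Y$ along a curve satisfies
\begin{equation} \label{duhamel}
\big\lvert \abs{Y(t)} - \abs{Y(s)} \big\rvert \leq \int_s^t \abs{(\nabla_{\tau} + \Phi) Y} \, d\tau, \qquad s \leq t.
\end{equation}

\begin{Lemma} \label{lemma_gradient}
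Uniformly in $p \in \partial \tM$, one has $\abs{\nabla W_p^{\pm}} \leq C$ in the interior of $\tM$, and $\abs{W_p^{\pm}} \leq C \dist(\cdot,\partial \tM) \leq C\rho$.
\end{Lemma}

\begin{proof}
Reversing time replaces $\Phi$ by $-\Phi$ and $f(x,v)$ by $-f(x,-v)$, so it is enough to treat $W = W_p^-$. Fix an interior point $x$, and let $\gamma: [0,r] \to \tM$ be the geodesic from $p$ to $x$. We claim that
\begin{equation} \label{gronwall}
\abs{\nabla W(x)} \leq C(1 + \abs{W(x)}).
\end{equation}
For the derivative in the direction $\dot\gamma(r)$ this follows from \eqref{ode}.

Given a unit vector orthogonal to $\dot\gamma(r)$, let $J$ be the Jacobi field with $J(0) = 0$ that takes this value at $t = r$. It comes from a variation $\gamma_s$ through unit speed geodesics issuing from $p$. We have $J' = (\Hess r_p) J$, so \eqref{hess} gives $\abs{J}' \geq \abs{J} \coth t$ and $\abs{J'} \leq b \abs{J} \coth t$. Hence
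\[
\abs{J(t)} \leq \frac{\sinh t}{\sinh r}, \qquad \abs{J(t)} + \abs{J'(t)} \leq (1+b) \frac{\cosh t}{\sinh r}.
\]
Differentiating \eqref{ode} in $s$ shows that $Y = \nabla_J W$ satisfies $Y(0) = 0$ and
\[
(\nabla_t + \Phi) Y = \big( F(\dot\gamma, J) - \nabla_J \Phi \big) W - \nabla_s f(\gamma_s, \dot\gamma_s)|_{s=0}.
\]
The right hand side is bounded by $C(\abs{J} + \abs{J'})(1 + \abs{W})$. Moreover, $\abs{W(\gamma(t))} \leq \abs{W(x)} + C(r-t)$ by \eqref{duhamel}. A second use of \eqref{duhamel} yields
\[
\abs{Y(r)} \leq C \int_0^r \frac{\cosh t}{\sinh r} \big( 1 + \abs{W(x)} + r - t \big) \, dt \leq C(2 + \abs{W(x)}),
\]
which proves \eqref{gronwall}.

Now join $x$ to $\partial \tM$ by a shortest geodesic. It has length at most $\rho$, and $W$ vanishes at its end by \eqref{hyp}. Gronwall's inequality gives $\abs{W(x)} \leq C \dist(x,\partial \tM)$, and then \eqref{gronwall} bounds the gradient.
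\end{proof}

Let $\U_+$ (resp.\ $\U_-$) be the set of interior points of $SM$ whose geodesic reaches $\partial M$ in forward (resp.\ backward) time. On $\U_{\pm}$, let $u_{\pm}$ be the section that solves \eqref{ode} along each orbit and vanishes where the orbit meets the boundary in that time direction. Upstairs, the points of $\U_{\pm}$ are those of the form $(x, \mp \nabla r_p(x))$ with $p \in \partial \tM$, and there $u_{\pm} = W_p^{\pm}(x)$.

\begin{Proposition} \label{prop_lipschitz}
There is a Lipschitz section $u$ over $SM$ such that $u = u_{\pm}$ on $\U_{\pm}$, $u|_{\partial(SM)} = 0$, and $Pu = -f$ almost everywhere.
\end{Proposition}

\begin{proof}
First, $\U_+$ is dense. Indeed, an interior point $(x,v) \notin \U_+$ determines an infinite ray $\gamma$ in $\tM$. Choose $q_t \in \partial \tM$ within distance $\rho$ of $\gamma(t)$. By triangle comparison, the initial direction of $[x,q_t]$ tends to $v$ as $t \to \infty$. By symmetry, $\U_-$ is dense as well.

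Next let $z = (x,v) \in \U_-$ and $z' = (x',v') \in \U_+$ be joined by a path of Sasaki length $\delta$ in the interior of $SM$. Let $\Pi$ be parallel transport in $\E$ along this path from $z'$ to $z$. We claim that
\begin{equation} \label{key}
\abs{u_-(z) - \Pi u_+(z')} \leq C\delta.
\end{equation}
Lift the path, and write $v = \nabla r_p(x)$ and $v' = -\nabla r_q(x')$ with $p,q \in \partial \tM$. Consider the function
\[
\Theta(\xi,\zeta) = \tanh(r_q(\xi)) \, \abs{\zeta + \nabla r_q(\xi)}
\]
of an interior point $(\xi,\zeta) \in S\tM$. It vanishes at $z'$, and by \eqref{hess} it is Lipschitz along paths with constant $b+3$. Thus $\Theta(z) \leq C\delta$.

The section $W_p^- - W_q^+$ vanishes on $[p,q]$ by \eqref{hyp}. It is bounded and has bounded gradient by Lemma \ref{lemma_gradient}. Lemma \ref{lemma_triangle} therefore gives
\[
\abs{W_p^-(x) - W_q^+(x)} \leq C \tanh \dist(x,[p,q]) \leq 2C\, \Theta(z) \leq C'\delta.
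\]
Lemma \ref{lemma_gradient} also gives $\abs{W_q^+(x) - \Pi W_q^+(x')} \leq C\delta$. Adding these two bounds proves \eqref{key}.

The sections $u_{\pm}$ are bounded, so in local coordinates and frames \eqref{key} reads $\abs{u_-(z) - u_+(z')} \leq C\abs{z - z'}$, also in charts at the boundary. As both $\U_{\pm}$ are dense, $u_-$ and $u_+$ have a common Lipschitz extension $u$ to $SM$. Lemma \ref{lemma_gradient} gives $\abs{u(x,v)} \leq C \dist(x,\partial M)$, so $u$ vanishes on the boundary. Finally, $u$ solves \eqref{ode} along the orbits in the dense set $\U_-$. By continuous dependence on initial data it does so along every interior orbit segment, and hence $Pu = -f$ almost everywhere.
\end{proof}

\noindent 5.3. {\bf Smoothness and conclusion.}

\begin{Lemma} \label{lemma_smooth}
If the section $u$ of Proposition \ref{prop_lipschitz} has finite degree, then it is smooth on $SM$, up to the boundary.
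\end{Lemma}

\begin{proof}
Fix $x_0 \in M$. Let $v_0$ be the initial direction of a shortest geodesic from $x_0$ to $\partial M$, or the outer unit normal if $x_0 \in \partial M$. This geodesic meets $\partial M$ orthogonally, so the exit time is smooth near $(x_0,v_0)$. Since $u = u_+$ on $\U_+$ and $u$ is continuous, $u$ is smooth near $(x_0,v_0)$.

Trivialize $TM$ and $\E$ near $x_0$ by orthonormal frames. Then $u$ is smooth on $O \times \omega$, where $O$ is a neighbourhood of $x_0$ in $M$ and $\omega \subset S^{d-1}$ is open and nonempty. The components of $u(x,\cdot)$ belong to a fixed finite dimensional space of polynomial functions on $S^{d-1}$. No nonzero element of this space vanishes on $\omega$, so its elements are determined linearly by their values at finitely many points $v_1, \dots, v_n \in \omega$. In other words, there are polynomials $c_i$ with
\[
u(x,v) = \sum_{i=1}^n c_i(v)\, u(x,v_i), \qquad (x,v) \in O \times S^{d-1}.
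\]
The right hand side is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Proposition \ref{prop_lipschitz} gives $u \in H^1_0$ with $Pu = -f$. It has finite degree by Theorem \ref{thm_finite}, and it is smooth by Lemma \ref{lemma_smooth}. Suppose that its highest nonzero mode $u_N$ has $N \geq m$. The part of degree $N+1$ of the equation $Pu = -f$ is $(\X u_N)_{N+1} = 0$. So $u_N$ is a twisted CKT vanishing on $\partial(SM)$, and Theorem \ref{thm_ckt} gives $u_N = 0$, a contradiction. Hence $u$ has degree at most $m-1$.
\end{proof}

\section{Parallel transport and gauge equivalence} \label{sec_gauge}

We use the pseudolinearization argument of \cite{PSU12, GPSU}. It can be carried out on one chord at a time, so no further regularity question arises.

\begin{proof}[Proof of Theorem \ref{thm_gauge}]
Equip $\End(\E)$ with the Hermitian product $\mathrm{tr}(Q_1 Q_2^*)$, and define
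\[
\check\nabla Q = \nabla \circ Q - Q \circ \nabla', \qquad \check\Phi(Q) = \Phi Q - Q \Phi'.
\]
These are a unitary connection and a skew-Hermitian Higgs field. Let $\check P = \check\nabla_X + \check\Phi$. The section $f = \check P(\id) = (\nabla - \nabla')(v) + \Phi - \Phi'$ has degree at most $1$.

Along a chord $\gamma$, let $T(t)$ and $T'(t)$ be the transport maps of the two pairs from $\gamma(0)$ to $\gamma(t)$. Then $T(t) T'(t)^{-1}$ is annihilated by $\check\nabla_t + \check\Phi$, and by hypothesis it equals $\id$ at both endpoints. Thus $T(t) T'(t)^{-1} - \id$ solves \eqref{ode} for $(\check\nabla, \check\Phi, f)$ and vanishes at both endpoints. This means that $I_{\check\nabla,\check\Phi} f = 0$.

Theorem \ref{thm_main} provides $u \in C^{\infty}(M;\End(\E))$ with $u|_{\partial M} = 0$ and $\check P u = -f$. Then $Q = \id + u$ satisfies $\check P Q = 0$ and $Q|_{\partial M} = \id$. The parts of this equation that are odd and even in $v$ give $\nabla \circ Q = Q \circ \nabla'$ and $\Phi Q = Q \Phi'$. Since both connections are unitary, $Q^* Q$ is parallel for $\nabla'$. It equals $\id$ on $\partial M$, hence everywhere, and so $Q$ is unitary.
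\end{proof}

\end{document}
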